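\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\RR{\mathbb{R}}
\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\CD{\mathcal{D}}
\newcommand\CH{\mathcal{H}}
\newcommand\CS{\mathcal{S}}
\newcommand\CW{\mathcal{W}}
\newcommand\ii{\mathbf{i}}
\newcommand\eps{\varepsilon}
\newcommand\ts{\tilde{s}}

\title[Random subsets of overlapping self-similar sets]{The dimension of random subsets of self-similar sets with arbitrary overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary: 28A78, 28A80; Secondary: 60J80}

\begin{abstract}
Label the edges of the full $M$-ary tree independently with maps from a self-similar iterated function system on $\RR^d$, and let $F$ be the set of points coded by the infinite paths. Allaart and Streck found the dimension of $F$ under a strengthened open set condition. We find it with no separation condition: almost surely, the Hausdorff and box-counting dimensions of $F$ equal $\min_{0\le t\le 1}(t\ts-\tau(t))$, where $\ts$ is the similarity dimension of the random construction and $\tau$ is the $L^q$ spectrum of an explicit deterministic self-similar measure. The formula extends to statistically self-similar sets with finite mean branching and contraction ratios bounded away from zero. We also show that $F$ has zero Hausdorff measure in its dimension whenever this dimension is smaller than that of the attractor. Under the open set condition we determine exactly when the measure is positive, which confirms a conjecture of Allaart and Streck.
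\end{abstract}

\keywords{Self-similar set, Random fractal, Overlaps, Hausdorff dimension, Branching random walk, $L^q$ spectrum}

\maketitle

\section{Introduction}

This paper determines the dimension of the random subsets of self-similar sets studied by Allaart and Jones \cite{AJ} and Allaart and Streck \cite{AS}, without any assumption on how the pieces overlap.

Let $\{f_1,\dots,f_N\}$, $N\ge2$, be an iterated function system (IFS) of contracting similarities of $\RR^d$, with ratios $r_1,\dots,r_N$ and attractor $\Lambda$. Fix an integer $M\ge2$ and a probability vector $(p_1,\dots,p_N)$ with positive entries. Give each edge $e$ of the rooted $M$-ary tree an independent label $\omega(e)$, equal to $i$ with probability $p_i$, and put
\begin{equation}\label{eq:F}
F:=\Big\{\lim_{k\to\infty}f_{\omega(e_1)}\circ\dots\circ f_{\omega(e_k)}(0):\ e_1e_2\dots\text{ is a path from the root}\Big\}.
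\end{equation}
We call this the \emph{labeled tree model}. For $t\in[0,1]$ define $s(t)$ by
\begin{equation}\label{eq:st}
\sum_{i=1}^N r_i^{s(t)}(Mp_i)^t=1,
\end{equation}
and set
\[
s_0:=s(0),\qquad \ts:=s(1),\qquad s^*:=\min_{0\le t\le1}s(t).
\]
Recall that the \emph{open set condition} (OSC) asks for a non-empty bounded open set $U$ whose images $f_i(U)$ are disjoint subsets of $U$. The main theorem of \cite{AS} assumes the OSC, with $U$ equal to the interior of its closure. Its three cases amount to the statement that $\dim_HF=\dim_BF=s^*$ almost surely (see Section \ref{sec:special}).

With overlaps, $s^*$ can exceed $\dim_H\Lambda$, so a different formula is needed. Let $\mu$ be the self-similar measure of the IFS with the probability weights $Mp_ir_i^{\ts}$. Let $\CD_n$ be the grid of half-open cubes of side $e^{-n}$. The \emph{$L^q$ spectrum} of $\mu$ is
\begin{equation}\label{eq:tau}
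\tau(t):=-\lim_{n\to\infty}\frac1n\log\sum_{Q\in\CD_n}\mu(Q)^t,\qquad 0\le t\le1 .
\end{equation}
Here and throughout, $0^0:=0$. We begin with two theorems on the labeled tree model; more general statements are in Section \ref{sec:results}.

\begin{theorem}\label{thm:intro}
For every IFS of contracting similarities of $\RR^d$, almost surely
\[
\dim_HF=\dim_BF=\min_{0\le t\le1}\big(t\ts-\tau(t)\big).
\]
\end{theorem}

Under the OSC we have $t\ts-\tau(t)=s(t)$, so the theorem of \cite{AS} follows, without the extra condition on $U$. For many overlapping systems the minimum equals $\min\{d,s^*\}$ (Corollary \ref{cor:explicit}). For example, take $f_1(x)=rx$, $f_2(x)=rx+1$, $M=2$ and $p_1=p\neq1/2$. Suppose $r\in(0,1)$ is algebraic and is not a root of a non-zero polynomial with coefficients in $\{-1,0,1\}$. Then almost surely
\[
\dim_HF=\min\Big\{1,\frac{\xi\log\xi+(1-\xi)\log(1-\xi)}{\log r}\Big\},\qquad \xi:=\frac{\log2p}{\log p-\log(1-p)} .
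\]
In \cite[Theorem 1.1]{AS} this is obtained for $r\le1/2$.

The second theorem concerns the Hausdorff measure of $F$ in its dimension.

\begin{theorem}\label{thm:measure}
Assume the OSC. If
\begin{equation}\label{eq:super}
\sum_{i=1}^Nr_i^{s_0}\log(Mp_i)>0,
\end{equation}
then $s^*=s_0$ and $0<\CH^{s^*}(F)<\infty$ almost surely. In all other cases $\CH^{s^*}(F)=0$ almost surely.
\end{theorem}

For equal ratios and $p_i=1/N$, condition \eqref{eq:super} reads $M>N$. Positivity in this case was conjectured in \cite[Remark 2.6]{AS}. Vanishing for $M=N$ was proved in \cite{AJ}.

\subsection{Connections with the literature}

The set $F$ is statistically self-similar in the sense of Falconer \cite{F86}, Graf \cite{Graf}, and Mauldin and Williams \cite{MW}, whose dimension formulas require separation. Liu and Wu \cite{LW} showed that Hausdorff and box dimension agree without separation. Dimension formulas or estimates are known for particular overlapping models, for instance under a weak separation condition \cite{YAL}, for uniformly random similarities \cite{Koi}, and for projections of fractal percolation \cite{RS,FJ}. The overlapping case of the labeled tree model was considered by Benjamini, Gurel-Gurevich and Solomyak \cite{BGS}, mainly for its random measure.

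A minimum over $t\in[0,1]$ appears already in the formula of Dekking and Grimmett \cite{DG} and Falconer \cite{F89a} for the coordinate projections of random Cantor sets. There, as in \cite{AS}, two pieces of the same generation either coincide or do not overlap. Theorem \ref{thm:main} below contains both results. Barral and Feng \cite{BF18} expressed the dimension of a coordinate projection of a planar Mandelbrot measure as the smaller of two dimensions, and Theorem \ref{thm:variational} has the same form.

We borrow several ideas. Iterating a stopping set follows \cite{LW,AS}. The supermultiplicativity argument for $\tau$ is that of Peres and Solomyak \cite{PS}. The notion of dimensional regularity is due to Barral and Feng \cite{BF21}, who computed $\tau$ on $[0,1]$ under that hypothesis. Lemma \ref{lem:content} is a random analogue of the equality of Hausdorff measure and content for self-similar sets \cite{FF}.

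\section{Definitions and statements of main results}\label{sec:results}

Let $B$ be the closed unit ball of $\RR^d$. Let $\CS$ be the set of similarities $g$ with ratio $r(g)\in(0,1)$ and $g(B)\subset B$. A \emph{random IFS} is a random finite list $\Phi=(g_1,\dots,g_\nu)$ of elements of $\CS$ with $1<\EE\nu<\infty$. Its entries may be dependent, and may repeat. We call $\Phi$ \emph{regular} if its ratios are bounded below by a positive constant.

Form a Galton--Watson tree by giving each vertex an independent copy of $\Phi$, and one child for each entry. The edge to a child carries that entry. For a vertex $u$ of generation $|u|$, let $G_u$ be the composition of the maps on the path from the root to $u$. Let $r_u:=r(G_u)$, and let $u^-$ be the parent of $u$. The limit set is
\[
F:=\bigcap_{k\ge1}\bigcup_{|u|=k}G_u(B).
\]
It is non-empty exactly when the tree is infinite. After a change of scale, the labeled tree model is the regular case in which $\nu=M$ and the entries are independent, each equal to $f_i$ with probability $p_i$.

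The \emph{intensity} of $\Phi$ is the measure $\kappa(A):=\EE\#\{j:g_j\in A\}$ on $\CS$. Define $\ts>0$ and a probability measure $q$ on $\CS$ by
\[
\int r(g)^{\ts}\,d\kappa(g)=1,\qquad dq(g):=r(g)^{\ts}\,d\kappa(g).
\]
Let $\mu$ be the law of $\lim_k g_1\circ\dots\circ g_k(0)$, where the $g_j$ are independent with law $q$. For regular $\Phi$ define $\tau$ by \eqref{eq:tau}; we show in Section \ref{sec:spectrum} that the limit exists and is concave. These definitions agree with those of the Introduction.

Fix $\lambda\in(0,1/e]$. If $\Phi$ is regular, take $\lambda$ to be a lower bound for its ratios. For $n\ge1$ and $Q\in\CD_n$ put
\begin{gather*}
\Gamma_n:=\{u:\ \lambda e^{-n}<r_u\le e^{-n}<r_{u^-}\},\\
E_n(Q):=\EE\#\{u\in\Gamma_n:G_u(0)\in Q\},\qquad h_n:=\min_{0\le t\le1}\log\sum_{Q\in\CD_n}E_n(Q)^t .
\end{gather*}
Our first result says that the first moment bound for the dimension is always sharp.

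\begin{theorem}\label{thm:first}
For every random IFS, almost surely on $\{F\neq\emptyset\}$,
\[
\dim_HF=\limsup_{n\to\infty}\frac1n\log\sum_{Q\in\CD_n}\min\{1,E_n(Q)\}=\limsup_{n\to\infty}\frac{h_n}n .
\]
\end{theorem}

In the regular case we can identify this number. The following is our main result, and contains Theorem \ref{thm:intro}.

\begin{theorem}\label{thm:main}
For every regular random IFS, almost surely on $\{F\neq\emptyset\}$,
\[
\dim_HF=\dim_BF=D:=\min_{0\le t\le1}\big(t\ts-\tau(t)\big),
\]
and $\EE\CH^D(F)<\infty$. Moreover:
\begin{enumerate}[(i)]
\item If $\tau'(0+)\le\ts$, then $D=\dim_B\operatorname{supp}\mu$.
\item If $\tau'(1-)\ge\ts$, then $D=\ts$.
\item If $\tau'(1-)<\ts<\tau'(0+)$, then $D<\min\{\ts,\dim_B\operatorname{supp}\mu\}$.
\end{enumerate}
\end{theorem}

For the rest of this section we return to the labeled tree model. Here $\operatorname{supp}\mu=\Lambda$, and $\dim_B\Lambda=\dim_H\Lambda$ by \cite{F89b}. For a word $\ii=i_1\dots i_k$ write
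\[
f_\ii:=f_{i_1}\circ\dots\circ f_{i_k},\qquad r_\ii:=r_{i_1}\cdots r_{i_k},\qquad m_\ii:=M^kp_{i_1}\cdots p_{i_k}.
\]
A \emph{section} is a finite set $\Sigma$ of non-empty words that contains exactly one prefix of each infinite sequence. For a positive probability vector $\rho$ on $\Sigma$, let $\mu_\rho$ be the self-similar measure of $\{f_\ii\}_{\ii\in\Sigma}$ with weights $\rho$. It is exact dimensional \cite{FH}, and we write $\dim\mu_\rho$ for its dimension. Put
\[
H(\rho):=-\sum\rho_\ii\log\rho_\ii,\quad \chi(\rho):=-\sum\rho_\ii\log r_\ii,\quad \phi(\rho):=\sum\rho_\ii\log m_\ii .
\]
The variational formula \cite[Theorem 2.1]{AS} extends to arbitrary overlaps as follows.

\begin{theorem}\label{thm:variational}
In the labeled tree model,
\[
D=\sup_{\Sigma,\rho}\ \min\Big\{\dim\mu_\rho,\ \frac{H(\rho)+\phi(\rho)}{\chi(\rho)}\Big\}.
\]
\end{theorem}

The IFS is \emph{dimensional regular} \cite{BF21} if $\dim\mu_\rho=\min\{d,H(\rho)/\chi(\rho)\}$ for every positive probability vector $\rho$ on $\{1,\dots,N\}$.

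\begin{corollary}\label{cor:explicit}
If the IFS satisfies the OSC, then $D=s^*$. If it is dimensional regular, then $D=\min\{d,s^*\}$.
\end{corollary}

\begin{remark}\label{rem:line}
An IFS has \emph{no exact overlaps} if distinct words give distinct maps. It is \emph{exponentially separated} if, for some $c>0$ and infinitely many $k$, the coefficient vectors of the maps given by distinct words of length $k$ are at least $c^k$ apart. Dimensional regularity is known in the following cases:
\begin{itemize}
\item $d=1$, with exponential separation \cite{H14};
\item $d=1$, with algebraic ratios and no exact overlaps \cite{Rap};
\item any $d$, with exponential separation and linear parts that have no common non-trivial invariant subspace \cite{H15}.
\end{itemize}

The recent preprint \cite{OAI} (see also \cite{KK}) shows that for $d=1$ one always has $\dim\mu_\rho=\min\{1,h_{RW}(\rho)/\chi(\rho)\}$. Here $h_{RW}(\rho)$ is the limit of $1/k$ times the Shannon entropy of the composition of $k$ independent maps chosen according to $\rho$. Granting that result, $D=\min\{1,s^*\}$ for \emph{every} IFS on the line with no exact overlaps, and for every IFS on the line
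\[
D=\sup_{\Sigma,\rho}\ \min\Big\{1,\ \frac{h_{RW}(\rho)}{\chi(\rho)},\ \frac{H(\rho)+\phi(\rho)}{\chi(\rho)}\Big\}.
\]
None of our proofs uses these preprints.
\end{remark}

Most of the vanishing statement in Theorem \ref{thm:measure} needs no separation either.

\begin{theorem}\label{thm:null}
In the labeled tree model, if $D<\dim_H\Lambda$, then $\CH^D(F)=0$ almost surely.
\end{theorem}

We do not decide when $\CH^D(F)>0$ for overlapping systems with $D=\dim_H\Lambda$, and we do not determine exact gauge functions.

Section \ref{sec:sketch} explains the idea of the proof, and Section \ref{sec:stopping} collects facts about $\Gamma_n$. The two halves of Theorem \ref{thm:first} are proved in Sections \ref{sec:upper} and \ref{sec:lower}, and Theorem \ref{thm:main} in Section \ref{sec:spectrum}. Section \ref{sec:special} contains the proofs of Theorem \ref{thm:variational} and Corollary \ref{cor:explicit}, and Section \ref{sec:measure} those of Theorems \ref{thm:null} and \ref{thm:measure}.

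\section{Sketch of proof of Theorem \ref{thm:first}}\label{sec:sketch}

A cube $Q$ is occupied with probability at most $\min\{1,E_n(Q)\}\le E_n(Q)^t$, and this gives the upper bound.

In \cite{AS} the lower bound comes from a recursion for the probability that a given word occurs in the tree. With overlaps this is not enough, because different words compete for the same cube. Instead we iterate $\Gamma_n$ and build a random measure on $F$. We choose a probability vector $w$ on the cubes, and give a vertex that lands in $Q$ the weight $w(Q)/E_n(Q)$.

Two paths can end close together for two reasons. They may share a long initial segment. Each shared step costs a factor of about $e^{-b}$, where $b=-\sum w(Q)\log(w(Q)/E_n(Q))$. Or they may have separated and still stay close. Given its past, the second path then has at most $5^d$ cubes to choose from at each step, however the maps overlap. Each such step costs about $5^de^{-a}$, where $a=-\sum w(Q)\log w(Q)$.

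Taking $w(Q)$ proportional to $E_n(Q)^t$, with the minimizing $t$, makes both $a$ and $b$ at least $h_n$. The factor $5^d$ becomes negligible as $n\to\infty$.

\section{The random stopping set}\label{sec:stopping}

We use two standard properties of the tree. First, if $g_1,\dots,g_k$ denote the maps on the path to $u$, then for Borel $\psi\ge0$,
\begin{equation}\label{eq:many}
\EE\sum_{|u|=k}\psi(g_1,\dots,g_k)=\int\psi\,d\kappa^k .
\end{equation}
Second, given the lists at all vertices with $r_u>e^{-n}$, the subtrees rooted at the vertices of $\Gamma_n$ are independent copies of the whole tree.

Let $\kappa_n$ be the intensity of the list $(G_u)_{u\in\Gamma_n}$. Let $q_n$ be the law of the first product $g_1\circ\dots\circ g_k$ with ratio at most $e^{-n}$, where the $g_j$ are independent with law $q$. Writing $g\mu$ for the image of $\mu$ under $g$, we have
\begin{equation}\label{eq:stationary}
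\mu=\int g\mu\,dq_n(g).
\end{equation}

\begin{lemma}\label{lem:stopping}
We have
\begin{equation}\label{eq:tilt}
d\kappa_n(g)=\mathbf 1\{r(g)>\lambda e^{-n}\}\,r(g)^{-\ts}\,dq_n(g),
\end{equation}
and in particular $\EE\#\Gamma_n<\infty$. Almost surely, every infinite path meets $\Gamma_n$ for infinitely many $n$, and for all $n$ if $\Phi$ is regular.
\end{lemma}

\begin{proof}
Since $d\kappa^k=r(g_1\circ\dots\circ g_k)^{-\ts}dq^k$, summing \eqref{eq:many} over $k$ gives \eqref{eq:tilt}. Since $\int r(g)^{\ts+1}d\kappa<1$, we also get $\EE\sum_ur_u^{\ts+1}<\infty$. So almost surely $r_u\to0$ along every infinite path.

Suppose a vertex $u$ of the path has $e^{-n-1}<r_u\le e^{-n}$, with $n\ge1$. The first vertex $v$ of the path with $r_v\le e^{-n}$ has $r_v\ge r_u>\lambda e^{-n}$, so $v\in\Gamma_n$. This happens for infinitely many $n$. In the regular case, $r_v\ge\lambda r_{v^-}>\lambda e^{-n}$ holds for every $n$.
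\end{proof}

For $Q\in\CD_n$, let $Q^*$ be the union of $Q$ and its $3^d-1$ neighbors. If $g(0)\in Q$ and $r(g)\le e^{-n}$, then $g(B)\subset Q^*$.

\section{Proof of the upper bound}\label{sec:upper}

Let $Z_n$ be the number of cubes of $\CD_n$ that contain a point $G_u(0)$ with $u\in\Gamma_n$. For every $t\in[0,1]$,
\begin{equation}\label{eq:Zn}
\EE Z_n\le\sum_{Q\in\CD_n}\min\{1,E_n(Q)\}\le\sum_{Q\in\CD_n}E_n(Q)^t .
\end{equation}

\begin{proposition}\label{prop:upper}
Let $D_1:=\limsup_n n^{-1}\log\sum_Q\min\{1,E_n(Q)\}$. Almost surely on $\{F\ne\emptyset\}$ we have $\dim_HF\le D_1$, and also $\overline{\dim}_BF\le D_1$ if $\Phi$ is regular.
\end{proposition}

\begin{proof}
Let $s>D_1$. By \eqref{eq:Zn}, $\sum_nZ_ne^{-ns}<\infty$ almost surely. If $F\ne\emptyset$, then $Z_n\ge1$ infinitely often, so $s>0$. Consider the $Z_n$ sets $Q^*$ belonging to the occupied cubes of $\CD_n$. They have diameter $3\sqrt d\,e^{-n}$. By Lemma \ref{lem:stopping}, each point of $F$ lies in one of them for infinitely many $n$. Hence $\CH^s(F)=0$. In the regular case these sets cover $F$ for every $n$, so $\overline{\dim}_BF\le s$.
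\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

\begin{proposition}\label{prop:lower}
For every $n\ge 1$, almost surely on $\{F\ne\emptyset\}$,
\[
\dim_HF\ge\frac{h_n-d\log5}{n+\log(1/\lambda)} .
\]
\end{proposition}

By \eqref{eq:Zn}, $D_1\le\limsup h_n/n$. So this proposition and Proposition \ref{prop:upper} together prove Theorem \ref{thm:first}.

\begin{proof}
Put $\delta:=e^{-n}$ and $\sigma:=\lambda\delta$. We may assume the right-hand side is positive. Fix $\gamma>0$ smaller than it.

It suffices to show that $\dim_HF\ge\gamma$ with positive probability. Indeed, $F=\bigcup_{j\le\nu}g_j(F_j)$ with independent copies $F_j$ of $F$. So $z:=\PP(\dim_HF<\gamma)$ satisfies $z=\EE z^\nu$. If $z<1$, then $z$ is the extinction probability $\PP(F=\emptyset)$.

Let $\Psi$ be the list $(G_u)_{u\in\Gamma_n}$ if it has at most $K$ entries, and the empty list otherwise. Its ratios lie in $[\sigma,\delta]$. Iterating $\Psi$ inside the original tree produces a subset of $F$. Let $\kappa'$ be the intensity of $\Psi$, and put
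\[
E(Q):=\kappa'\{g:g(0)\in Q\},\qquad P(t):=\log\sum_{Q\in\CD_n}E(Q)^t,\qquad h:=\min_{[0,1]}P .
\]
As $K\to\infty$, the finitely many non-zero numbers $E(Q)$ increase to $E_n(Q)$, so $h\to h_n$. Fix $K$ and $\eps>0$ such that
\begin{equation}\label{eq:gamma}
\gamma\log(1/\sigma)<h-d\log5-3\eps .
\end{equation}
From now on, vertices and generations refer to the tree generated by $\Psi$.

\medskip
{\em Step 1. (Choice of weights)} Let $t$ minimize $P$ on $[0,1]$. Whether or not $t$ is an endpoint,
\[
tP'(t)\le0\le(1-t)P'(t).
\]
Put $w(Q):=E(Q)^te^{-h}$, a probability vector. For $g(0)\in Q$ with $E(Q)>0$, define
\[
w(g):=w(Q),\qquad W(g):=w(Q)/E(Q).
\]
Then $d\rho:=W\,d\kappa'$ is a probability measure on $\CS$, with $\rho\{g:g(0)\in Q\}=w(Q)$. Since $P'(t)=\sum w(Q)\log E(Q)$, we have
\begin{equation}\label{eq:ab}
\begin{aligned}
a&:=-\int\log w\,d\rho=h-tP'(t)\ge h,\\
b&:=-\int\log W\,d\rho=h+(1-t)P'(t)\ge h .
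\end{aligned}
\end{equation}

Call a finite or infinite sequence $(g_1,g_2,\dots)$ \emph{good} if, for every $j$ up to its length,
\begin{equation}\label{eq:good}
\Big|\sum_{i\le j}\log w(g_i)+ja\Big|\le A+\eps j,\qquad \prod_{i\le j}W(g_i)\le e^{A-j(h-\eps)} .
\end{equation}
By the strong law of large numbers, we can fix $A>0$ so that the good infinite sequences have $\rho^{\mathbb N}$-measure at least $1/2$.

\medskip
{\em Step 2. (Controlling the overlaps)} We claim that for all $z\in\RR^d$ and $l\ge0$,
\begin{equation}\label{eq:overlap}
\int\mathbf 1\{z\in g_1\circ\dots\circ g_l(2B)\}\prod_{i=1}^l\frac1{w(g_i)}\,d\rho^l\le5^{dl}.
\end{equation}
This is clear for $l=0$. Let $l\ge1$. Every $g\in\CS$ satisfies $|g(0)|+r(g)\le1$, so $g(2B)\subset2B$. Thus the integrand vanishes unless $z\in g_1(2B)$. In that case $|z-g_1(0)|\le2\delta$, which confines $g_1(0)$ to $5^d$ cubes of $\CD_n$. For fixed $g_1$, the integral over $g_2,\dots,g_l$ is at most $5^{d(l-1)}/w(g_1)$, by induction applied at the point $g_1^{-1}(z)$. Finally, the integral of $1/w$ over $\{g:g(0)\in Q\}$ is at most $1$ for each $Q$. This proves \eqref{eq:overlap}.

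\medskip
{\em Step 3. (A second moment estimate)} For a vertex $u$ whose path carries the maps $g_1,\dots,g_k$, put $W_u:=\prod_iW(g_i)$. Call $u$ good if this sequence is good. Let $\theta_k$ be the measure that places mass $W_u$ at $G_u(0)$ for each good $u$ of generation $k$. By \eqref{eq:many},
\begin{equation}\label{eq:weighted}
\EE\sum_{|u|=k}W_u\,\psi(g_1,\dots,g_k)=\int\psi\,d\rho^k .
\end{equation}
Together with \eqref{eq:good}, this gives
\begin{equation}\label{eq:moments}
\EE\theta_k(\RR^d)\ge\frac12,\qquad \EE\sum_{|y|=j,\ y\text{ good}}W_y^2\le e^{A-j(h-\eps)} .
\end{equation}

Fix $k$. Let $X_j$ be the sum of $W_uW_v$ over ordered pairs of good vertices of generation $k$ whose last common ancestor $y$ has generation $j$. Let $X_{j,l}$ be the part of this sum with $|G_u(0)-G_v(0)|\le\sigma^l$. Put $L:=(K\max W)^2$, so that $L\ge1$.

For $j<k$, the vertices $u$ and $v$ descend from distinct children $u'$ and $v'$ of the good vertex $y$. The sum of $W_{u'}W_{v'}$ over such pairs of children is at most $LW_y^2$. The subtrees at $u'$ and $v'$ are independent, and by \eqref{eq:weighted} each has mean total weight $1$ in every generation. Hence
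\begin{equation}\label{eq:Xj}
\EE X_j\le Le^{A-j(h-\eps)},\qquad 0\le j\le k,
\end{equation}
where the case $j=k$ follows directly from \eqref{eq:moments}.

Now let $j<l\le k$. Consider a pair $(u,v)$ counted in $X_{j,l}$, and let $g_1,\dots,g_k$ be the maps on the path to $v$. The ball $g_1\circ\dots\circ g_l(B)$ contains $G_v(0)$ and has radius at least $\sigma^l$. Therefore
\begin{equation}\label{eq:c1}
z:=G_{v'}^{-1}(G_u(0))\in g_{j+2}\circ\dots\circ g_l(2B).
\end{equation}
Also, applying \eqref{eq:good} at the times $j+1$ and $l$, and using $a\ge h$,
\begin{equation}\label{eq:c2}
\prod_{i=j+2}^lw(g_i)\le e^{2A+2\eps l-(l-j-1)h}=:\beta .
\end{equation}
Fix $u$ and $v'$, and condition on the lists at all vertices other than $v'$ and its descendants. This determines $z$. By \eqref{eq:weighted} and \eqref{eq:overlap}, the descendants $v$ of $v'$ that satisfy \eqref{eq:c1} and \eqref{eq:c2} have conditional expected total weight at most $5^{dl}\beta\,W_{v'}$. Summing over $u$, $u'$, $v'$ and $y$ as before gives
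\[
\EE X_{j,l}\le Le^{A-j(h-\eps)}\,5^{dl}\beta\le Le^{3A+h}\,e^{-l(h-d\log5-3\eps)} .
\]
We use this for $j<l$, and \eqref{eq:Xj} for $j\ge l$. This yields a constant $C$, independent of $k$ and $l\le k$, such that $\EE[\theta_k(\RR^d)^2]\le C$ and
\begin{equation}\label{eq:pairs}
\EE(\theta_k\times\theta_k)\{(x,x'):|x-x'|\le\sigma^l\}\le C(l+1)e^{-l(h-d\log5-3\eps)} .
\end{equation}

\medskip
{\em Step 4. (Conclusion)} For a finite measure $\theta$ put
\[
I_k(\theta):=\iint\max\{|x-x'|,\sigma^k\}^{-\gamma}\,d\theta(x)\,d\theta(x').
\]
The integrand is at most $1+\sum_{l<k}\sigma^{-\gamma(l+1)}\mathbf 1\{|x-x'|\le\sigma^l\}$. So \eqref{eq:gamma} and \eqref{eq:pairs} give $\sup_k\EE I_k(\theta_k)<\infty$. By the Paley--Zygmund and Markov inequalities, there are $c>0$ and $R<\infty$ such that each of the events
\[
\{1/4\le\theta_k(\RR^d)\le R,\ \ I_k(\theta_k)\le R\}
\]
has probability at least $c$. With probability at least $c$, infinitely many of them occur.

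In that case, let $\theta$ be a weak limit of a subsequence of the corresponding measures $\theta_k$. It has mass at least $1/4$. It is carried by the limit set of $\Psi$, and hence by $F$. Since $I_j$ is weakly continuous and $I_j\le I_k$ for $j\le k$, we have $I_j(\theta)\le R$ for every $j$. By monotone convergence $\theta$ has finite $\gamma$-energy, so $\dim_HF\ge\gamma$.
\end{proof}

\section{Passing to the $L^q$ spectrum}\label{sec:spectrum}

In this section $\Phi$ is regular. For a measure $\eta$ write $S_n(\eta,t):=\sum_{Q\in\CD_n}\eta(Q)^t$. For $t\in[0,1]$, the function $x\mapsto x^t$ is non-decreasing, concave and subadditive on $[0,\infty)$. With our convention this includes $t=0$.

\begin{lemma}\label{lem:super}
There is $c>0$ such that for all $n,k\ge1$ and $t\in[0,1]$,
\begin{gather}
c\,e^{nt\ts}S_n(\mu,t)\le\sum_{Q\in\CD_n}E_n(Q)^t\le c^{-1}e^{nt\ts}S_n(\mu,t),\label{eq:compare}\\
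S_{n+k}(\mu,t)\ge c\,S_n(\mu,t)S_k(\mu,t).\label{eq:supermult}
\end{gather}
\end{lemma}

\begin{proof}
Let $\bar q$ be the image of $q_n$ under $g\mapsto g(0)$. By regularity, the indicator in \eqref{eq:tilt} equals $1$ for $q_n$-almost every $g$. Hence
\[
e^{n\ts}\bar q(Q)\le E_n(Q)\le\lambda^{-\ts}e^{n\ts}\bar q(Q),\qquad Q\in\CD_n .
\]
By \eqref{eq:stationary}, $\bar q(Q)\le\mu(Q^*)$ and $\mu(Q)\le\bar q(Q^*)$. Subadditivity now gives
\begin{equation}\label{eq:qbar}
3^{-d}S_n(\mu,t)\le S_n(\bar q,t)\le3^dS_n(\mu,t),
\end{equation}
and \eqref{eq:compare} follows.

For $\bar q(Q)>0$, let $\eta_Q$ be the $q_n$-average of $g\mu$ over $\{g:g(0)\in Q\}$. Then $\mu=\sum_Q\bar q(Q)\eta_Q$, and $\eta_Q$ is carried by $Q^*$. A cube of $\CD_{n+k}$ meets at most $6^d$ of the sets $Q^*$. Using this and then concavity,
\begin{align*}
S_{n+k}(\mu,t)&\ge6^{-d}\sum_Q\bar q(Q)^tS_{n+k}(\eta_Q,t)\\
&\ge6^{-d}S_n(\bar q,t)\inf_{r(g)\ge\lambda e^{-n}}S_{n+k}(g\mu,t).
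\end{align*}
For such $g$, the sets $g^{-1}(Q')$, $Q'\in\CD_{n+k}$, cover $\RR^d$ and have diameter at most $\sqrt d\,e^{-k}/\lambda$. Each meets at most $C=C(d,\lambda)$ cubes of $\CD_k$. By subadditivity, $S_k(\mu,t)\le CS_{n+k}(g\mu,t)$. With \eqref{eq:qbar}, this proves \eqref{eq:supermult}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $T_n(t):=t\ts+n^{-1}\log(cS_n(\mu,t))$. These functions are continuous, convex and uniformly bounded on $[0,1]$. By \eqref{eq:supermult} and Fekete's lemma, the limit in \eqref{eq:tau} exists, and
\[
T(t):=t\ts-\tau(t)=\lim_nT_n(t)=\sup_nT_n(t),\qquad T_{2n}\ge T_n .
\]
So $T$ is convex and lower semicontinuous, and it attains its minimum $D$ at some point $t^*$.

Let $D':=\lim_j\min T_{2^j}$, so that $D'\le D$. The sets $\{T_{2^j}\le D'\}$ are nested, compact and non-empty. At a common point we have $T\le D'$. Hence $D'=D$. Since $\min T_n\le D$ for all $n$, and $h_n/n=\min T_n+O(1/n)$ by \eqref{eq:compare}, we obtain
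\begin{equation}\label{eq:hD}
\limsup_{n\to\infty}h_n/n=D .
\end{equation}
Theorem \ref{thm:first} and Proposition \ref{prop:upper} now give $\dim_HF=\dim_BF=D$.

By \eqref{eq:Zn} and \eqref{eq:compare}, $\EE Z_n\le c^{-2}e^{nT_n(t^*)}\le c^{-2}e^{nD}$. Since $\CH^D(F)\le\liminf_nZ_n(3\sqrt d\,e^{-n})^D$, Fatou's lemma gives $\EE\CH^D(F)<\infty$.

Finally, $T(0)=\dim_B\operatorname{supp}\mu$ and $T(1)=\ts$. The three cases say respectively that $T'(0+)\ge0$, that $T'(1-)\le0$, and that $T'(0+)<0<T'(1-)$. So (i)--(iii) follow from convexity.
\end{proof}

\section{Proofs of the special cases}\label{sec:special}

From here on we consider the labeled tree model. Let $\Sigma_n$ be the section consisting of the shortest words with $r_\ii\le e^{-n}$. Then $\kappa_n$ places mass $m_\ii$ at $f_\ii$ for each $\ii\in\Sigma_n$.

\begin{proof}[Proof of Theorem \ref{thm:variational}]
Fix $\Sigma$ and $\rho$, and write $H,\chi,\phi$ for $H(\rho),\chi(\rho),\phi(\rho)$. The numbers $q_\ii:=m_\ii r_\ii^{\ts}$, $\ii\in\Sigma$, form a probability vector whose self-similar measure is $\mu$. The relative entropy of $\rho$ with respect to it is $\ts\chi-H-\phi$.

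Concatenate independent words of $\Sigma$, chosen according to $\rho$, until the ratio is at most $e^{-n}$. Let $\bar\rho$ be the law of the image of $0$ under the resulting map. Define $\bar q$ in the same way from $(q_\ii)$. By Wald's identity, the expected number of words used under $\rho$ is $n/\chi+O(1)$. The log-sum inequality and a second use of Wald's identity give
\[
\sum_{Q\in\CD_n}\bar\rho(Q)\log\frac{\bar\rho(Q)}{\bar q(Q)}\le\Big(\frac n\chi+O(1)\Big)(\ts\chi-H-\phi).
\]
The entropies of $\bar\rho$ and $\mu_\rho$ on $\CD_n$ differ by $O(1)$. The latter is $n\dim\mu_\rho+o(n)$, by exact dimensionality (see \cite{FLR}). By Jensen's inequality,
\begin{align*}
\log S_n(\bar q,t)&\ge\sum_Q\bar\rho(Q)\log\frac{\bar q(Q)^t}{\bar\rho(Q)}\\
&\ge n(1-t)\dim\mu_\rho-nt\Big(\ts-\frac{H+\phi}\chi\Big)-o(n).
\end{align*}
The proof of \eqref{eq:qbar} applies to this $\bar q$ as well. Hence
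\[
T(t)\ge(1-t)\dim\mu_\rho+t\,\frac{H+\phi}\chi,\qquad 0\le t\le1,
\]
and so $D$ is at least the supremum.

For the converse, carry out Steps 1 and 2 of Section \ref{sec:lower} with $\kappa'=\kappa_n$ and any $\eps>0$. Then $h=h_n\ge0$, because $\kappa_n(\CS)\ge1$. The measure $\rho$ of Step 1 corresponds to the vector $\rho_\ii=W(f_\ii)m_\ii$ on $\Sigma_n$. By \eqref{eq:ab},
\[
H(\rho)+\phi(\rho)=b\ge h_n,\qquad\text{while}\qquad\chi(\rho)\le\log(1/\sigma)=n+\log(1/\lambda).
\]
Let $\mu'\le\mu_\rho$ be the part of $\mu_\rho$ that comes from good infinite sequences; it is non-zero. If the point coded by $(g_i)$ is within $\sigma^l$ of $z$, then $z\in g_1\circ\dots\circ g_l(2B)$. So by \eqref{eq:good} and \eqref{eq:overlap},
\[
\mu'(B(z,\sigma^l))\le5^{dl}e^{A-l(h_n-\eps)}\qquad\text{for all $z$ and $l$}.
\]
Apply the mass distribution principle to sets of full $\mu_\rho$-measure, and let $\eps\to0$. This gives $\dim\mu_\rho\ge(h_n-d\log5)/(n+\log(1/\lambda))$. By \eqref{eq:hD}, the supremum is at least $D$.
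\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
Since $\Sigma_n$ is a section, $\sum_{\ii\in\Sigma_n}m_\ii^tr_\ii^{s(t)}=1$. So $\sum_{\ii\in\Sigma_n}m_\ii^t$ is comparable to $e^{ns(t)}$. By subadditivity,
\begin{equation}\label{eq:words}
\sum_{Q\in\CD_n}E_n(Q)^t\le\sum_{\ii\in\Sigma_n}m_\ii^t .
\end{equation}
Hence $T(t)\le s(t)$, and $D\le\min\{d,s^*\}$ for every IFS.

Under the OSC the sets $f_\ii(U)$, $\ii\in\Sigma_n$, are disjoint. Comparing volumes shows that a cube of $\CD_n$ contains $f_\ii(0)$ for only boundedly many $\ii\in\Sigma_n$. So \eqref{eq:words} can be reversed up to a constant factor, and $T(t)=s(t)$.

Now assume dimensional regularity. For $t\in[0,1]$ put $\rho_i:=r_i^{s(t)}(Mp_i)^t$. Differentiating \eqref{eq:st} gives
\begin{equation}\label{eq:sprime}
s'(t)=\phi(\rho)/\chi(\rho),
\end{equation}
and therefore
\[
\frac{H(\rho)}{\chi(\rho)}=s(t)-ts'(t),\qquad\frac{H(\rho)+\phi(\rho)}{\chi(\rho)}=s(t)+(1-t)s'(t).
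\]
If $t$ minimizes $s$ on $[0,1]$, both quantities are at least $s^*$. Theorem \ref{thm:variational} gives $D\ge\min\{d,s^*\}$.
\end{proof}

To compare with \cite[Theorem 2.2]{AS}, note that $s$ is convex by H\"older's inequality. By \eqref{eq:sprime}, $s'(0)$ has the sign of $\sum r_i^{s_0}\log(Mp_i)$, and $s'(1)$ has the sign of $\sum p_ir_i^{\ts}\log(Mp_i)$. The three cases of that theorem are thus $s'(0)\ge0$, $s'(1)\le0$ and $s'(0)<0<s'(1)$. In each case the value given there is $s^*$.

\section{Hausdorff measure}\label{sec:measure}

We write $|V|$ for the diameter of $V$. We use the upper density theorem \cite[Theorem 6.2]{Mat}: if $\CH^D(F)<\infty$, then for $\CH^D$-almost every $x\in F$,
\begin{equation}\label{eq:density}
\limsup_{r\to0}\frac{\CH^D(F\cap B(x,r))}{(2r)^D}\le1 .
\end{equation}

\begin{lemma}\label{lem:content}
For each closed ball $V\subset B$ of positive radius, almost surely $\CH^D(F\cap V)\le2(2|V|)^D$.
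\end{lemma}

\begin{proof}
Suppose the inequality fails with probability $\eps>0$. Let $\zeta$ be the restriction of $\CH^D$ to $F$. Then $0<\EE\zeta(\RR^d)<\infty$, by Theorem \ref{thm:main}.

Choose greedily, in lexicographic order, a maximal set $\Gamma_n'\subset\Gamma_n$ for which the balls $G_u(B)$ are disjoint. The concentric balls of radius $3e^{-n}$ cover $F$. So by Fatou's lemma,
\[
\liminf_{n\to\infty}e^{-nD}\,\EE\#\Gamma_n'\ge6^{-D}\,\EE\zeta(\RR^d)>0 .
\]
Let $F_u$ be the limit set of the subtree at $u$, so that $G_u(F_u)\subset F$. Call $u\in\Gamma_n'$ \emph{heavy} if $\CH^D(F_u\cap V)>2(2|V|)^D$. Given the tree up to $\Gamma_n$, each $u\in\Gamma_n'$ is heavy with probability $\eps$. A heavy vertex satisfies
\begin{equation}\label{eq:heavy}
\zeta(G_u(V))>2(2r_u|V|)^D .
\end{equation}
Let $A_n$ be the union of the disjoint balls $G_u(V)$ over the heavy $u\in\Gamma_n'$. Since $r_u>\lambda e^{-n}$, it follows that $\liminf_n\EE\zeta(A_n)>0$.

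On the other hand, \eqref{eq:heavy} shows that each $x\in A_n$ has $\zeta(B(x,r))>2(2r)^D$ for some $r\le2e^{-n}$. By \eqref{eq:density}, $\zeta(\limsup_nA_n)=0$ almost surely. Hence $\zeta(A_n)\to0$, and $\EE\zeta(A_n)\to0$ by dominated convergence. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:null}]
Suppose $\PP(\CH^D(F)>c)>0$ for some $c>0$. We show that $\dim_H\Lambda\le D$.

Let $\CW\subset\Sigma_n$ be maximal such that the balls $f_\ii(B)$, $\ii\in\CW$, are disjoint. Choose $k$ with $M^k\ge\#\CW$. Assign to each $\ii\in\CW$ its own vertex of generation $k$, and a path of the same length as $\ii$ descending from that vertex. Consider the following events:
\begin{itemize}
\item all edges in the first $k$ generations have the label $1$;
\item the path assigned to each $\ii\in\CW$ is labeled $\ii$;
\item the limit set of the subtree at the end of each such path has $\CH^D$-measure greater than $c$.
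\end{itemize}
They depend on disjoint sets of edges, so with positive probability they all occur. In that case the ball $V:=f_1^k(B)$ satisfies
\[
\CH^D(F\cap V)\ge c\,r_1^{kD}\sum_{\ii\in\CW}r_\ii^D .
\]
As $|V|=2r_1^k$, Lemma \ref{lem:content} gives $\sum_{\ii\in\CW}r_\ii^D\le2\cdot4^D/c$. Thus $\#\CW=O(e^{nD})$. By maximality, $\Lambda$ is covered by $\#\CW$ balls of radius $3e^{-n}$. Hence $\dim_H\Lambda\le D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
Here $D=s^*$ and $\dim_H\Lambda=s_0$. If the sum in \eqref{eq:super} is negative, then $s'(0)<0$. So $D<s_0$, and Theorem \ref{thm:null} applies. Otherwise $D=s_0$, by convexity of $s$.

By \cite{Hut}, $0<\CH^{s_0}(\Lambda)<\infty$, and $\CH^{s_0}$-almost every point of $\Lambda$ has a unique coding. Moreover, the normalized restriction of $\CH^{s_0}$ to $\Lambda$ is the law of the point coded by independent letters $i_1,i_2,\dots$ with distribution $(r_i^{s_0})$. Take these letters independent of the tree, and let $Y_k$ be the number of paths from the root labeled $i_1\dots i_k$. By Fubini's theorem and K\"onig's lemma,
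\[
\EE\CH^{s_0}(F)=\CH^{s_0}(\Lambda)\,\PP(Y_k>0\text{ for all }k).
\]
Now $(Y_k)$ is a branching process in an i.i.d.\ environment: its offspring law at step $k$ is binomial with parameters $M$ and $p_{i_k}$. There are finitely many offspring laws, each with finite mean, and each gives positive probability to $0$ and to $2$. By the theorem of Smith and Wilkinson \cite{SW}, such a process survives with positive probability if and only if the expected logarithm of the offspring mean is positive. This is exactly \eqref{eq:super}.

Finally, $F$ is a union of $M$ scaled independent copies of itself. So $z:=\PP(\CH^{s_0}(F)=0)$ satisfies $z=z^M$, and $z\in\{0,1\}$. The theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ} P. Allaart and T. Jones, Random subsets of Cantor sets generated by trees of coin flips, {\em J. Fractal Geom.} 12 (2025), 67--92.

\bibitem{AS} P. Allaart and L. Streck, The dimension of random subsets of self-similar sets generated by branching random walk, arXiv:2506.22959.

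\bibitem{BF18} J. Barral and D.-J. Feng, Projections of planar Mandelbrot random measures, {\em Adv. Math.} 325 (2018), 640--718.

\bibitem{BF21} J. Barral and D.-J. Feng, On multifractal formalism for self-similar measures with overlaps, {\em Math. Z.} 298 (2021), 359--383.

\bibitem{BGS} I. Benjamini, O. Gurel-Gurevich and B. Solomyak, Branching random walk with exponentially decreasing steps, and stochastically self-similar measures, {\em Trans. Amer. Math. Soc.} 361 (2009), 1625--1643.

\bibitem{DG} F. M. Dekking and G. R. Grimmett, Superbranching processes and projections of random Cantor sets, {\em Probab. Theory Related Fields} 78 (1988), 335--355.

\bibitem{F86} K. J. Falconer, Random fractals, {\em Math. Proc. Cambridge Philos. Soc.} 100 (1986), 559--582.

\bibitem{F89a} K. J. Falconer, Projections of random Cantor sets, {\em J. Theoret. Probab.} 2 (1989), 65--70.

\bibitem{F89b} K. J. Falconer, Dimensions and measures of quasi self-similar sets, {\em Proc. Amer. Math. Soc.} 106 (1989), 543--554.

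\bibitem{FJ} K. J. Falconer and X. Jin, Exact dimensionality and projections of random self-similar measures and sets, {\em J. Lond. Math. Soc.} 90 (2014), 388--412.

\bibitem{FLR} A.-H. Fan, K.-S. Lau and H. Rao, Relationships between different dimensions of a measure, {\em Monatsh. Math.} 135 (2002), 191--201.

\bibitem{FF} \'A. Farkas and J. M. Fraser, On the equality of Hausdorff measure and Hausdorff content, {\em J. Fractal Geom.} 2 (2015), 403--429.

\bibitem{FH} D.-J. Feng and H. Hu, Dimension theory of iterated function systems, {\em Comm. Pure Appl. Math.} 62 (2009), 1435--1500.

\bibitem{Graf} S. Graf, Statistically self-similar fractals, {\em Probab. Theory Related Fields} 74 (1987), 357--392.

\bibitem{H14} M. Hochman, On self-similar sets with overlaps and inverse theorems for entropy, {\em Ann. of Math.} 180 (2014), 773--822.

\bibitem{H15} M. Hochman, On self-similar sets with overlaps and inverse theorems for entropy in $\RR^d$, arXiv:1503.09043.

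\bibitem{Hut} J. E. Hutchinson, Fractals and self-similarity, {\em Indiana Univ. Math. J.} 30 (1981), 713--747.

\bibitem{KK} S. Kittle and C. Kogler, The exact overlaps conjecture for self-similar measures on the real line, arXiv:2610.10511.

\bibitem{Koi} H. Koivusalo, Dimension of uniformly random self-similar fractals, arXiv:1305.1603.

\bibitem{LW} Y.-Y. Liu and J. Wu, A dimensional result for random self-similar sets, {\em Proc. Amer. Math. Soc.} 130 (2002), 2125--2131.

\bibitem{Mat} P. Mattila, {\em Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{MW} R. D. Mauldin and S. C. Williams, Random recursive constructions: asymptotic geometric and topological properties, {\em Trans. Amer. Math. Soc.} 295 (1986), 325--346.

\bibitem{OAI} OpenAI, The entropy-rate dimension formula for self-similar measures on the line, preprint (September 2026), github.com/openai/math.

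\bibitem{PS} Y. Peres and B. Solomyak, Existence of $L^q$ dimensions and entropy dimension for self-conformal measures, {\em Indiana Univ. Math. J.} 49 (2000), 1603--1621.

\bibitem{RS} M. Rams and K. Simon, The dimension of projections of fractal percolations, {\em J. Stat. Phys.} 154 (2014), 633--655.

\bibitem{Rap} A. Rapaport, Proof of the exact overlaps conjecture for systems with algebraic contractions, {\em Ann. Sci. \'Ec. Norm. Sup\'er.} 55 (2022), 1357--1377.

\bibitem{SW} W. L. Smith and W. E. Wilkinson, On branching processes in random environments, {\em Ann. Math. Statist.} 40 (1969), 814--827.

\bibitem{YAL} Z. G. Yu, V. V. Anh and K. S. Lau, Hausdorff dimension of random fractals with overlaps, {\em Bull. Austral. Math. Soc.} 65 (2002), 315--328.

\end{thebibliography}

\end{document}
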